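\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\ff}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\err}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\n}{{(n)}}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\one}{\mathbf 1}
\newcommand{\stably}{\overset{st}{\rightarrow}}
\newcommand{\convd}{\overset{d}{\rightarrow}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{Discretization of the Lamperti representation without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A positive self-similar Markov process can be simulated by sampling the L\'evy process in its Lamperti representation on a grid. Ivanovs and Th{\o}stesen found the limit law of the error under a scaling assumption and a density assumption. We dispense with both. If the L\'evy process has a Brownian component or an infinite L\'evy measure, then the error is close in total variation to an independent copy of that process evaluated at an explicit random time. A non-zero scaling limit exists if and only if the scaling assumption holds. Under tight overshoots the approximation is uniform in small starting points. The remaining L\'evy processes are true exceptions, and are treated separately.
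\end{abstract}
\maketitle

\section{Introduction}
A positive self-similar Markov process (pssMp) is a strong Markov process $X$ on $(0,\infty)$, possibly absorbed at $0$, whose family of laws is preserved when space is scaled by $c$ and time by $c^\alpha$, for a fixed $\alpha>0$. Lamperti~\cite{L} showed that such a process, started at $x>0$, can be written as
\begin{equation}\label{eq:lamperti}
X_t=x\exp(\xi_{\tau(tx^{-\alpha})}),\qquad \tau(r)=\inf\{s>0: I_s\ge r\},\qquad I_s=\int_0^s e^{\alpha\xi_u}\dd u,
\end{equation}
as long as $\tau(tx^{-\alpha})<\zeta$, with $X_t=0$ otherwise. Here $\xi$ is a L\'evy process and $\zeta$ is an independent exponential time, possibly $\zeta=\infty$.

Ivanovs and Th{\o}stesen~\cite{IT} analysed the approximation $X^\n$ obtained by sampling $\xi$ on a grid of mesh $1/n$. Their main result \cite[Cor.~6]{IT} is the stable convergence
\begin{equation}\label{eq:main}
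\Big(a_n\frac{X_{t_i}-X^\n_{t_i}}{X_{t_i}}\Big)_{i\le d}\stably\big(\widehat\xi^{\,i}_{S_i}\big)_{i\le d},\qquad 0<t_1<\dots<t_d,
\end{equation}
where the $S_i$ are explicit random times and the $\widehat\xi^{\,i}$ are independent copies of the small-time scaling limit of $\xi$. They assume that $X$ never hits $0$, that this scaling limit exists (A1), and that $(\tau(r),\xi_{\tau(r)})$ has a density (A2). They verify (A2) for the Bessel-3 process, and without (A2) they obtain only upper and lower bounds \cite[Cor.~4]{IT}. We are not aware of a later improvement.

Here we determine exactly when \eqref{eq:main} is true. Call $\xi$ \emph{piecewise linear} if it is a drift plus a compound Poisson process, either of which may vanish. Then \eqref{eq:main} holds on $\{X_{t_d}>0\}$, for all starting points and times and with a non-zero $\widehat\xi$, if and only if (A1) holds and $\xi$ is not piecewise linear. In particular (A2) is superfluous for all processes with a Brownian component or an infinite L\'evy measure, including those for which it is false. This criterion comes from Theorems~\ref{thm:scaling} and~\ref{thm:linear}. The former also shows that (A1) is forced by mere weak convergence of the scaled error, at a single time, to any non-zero limit.

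Our main result, Theorem~\ref{thm:tv}, needs no scaling limit. For every $\xi$ which is not piecewise linear, it approximates the law of $(\log(X_{t_i}/X_{t_i}^\n))_{i\le d}$ in total variation by that of $(\xi^i_{S_i/n})_{i\le d}$, where the $\xi^i$ are independent copies of $\xi$ itself. Theorem~\ref{thm:uniform} makes this approximation uniform as $x\downarrow0$ when the overshoots of $\xi$ are tight. That regime is the one needed for stable processes conditioned to stay positive, which motivated~\cite{IT}.

The variables $S_i$, Lemma~\ref{lem:L} and the rounding identity~\eqref{eq:round} are from~\cite{IT}, and we rely on the limit theorem of Jacod, Jakubowski and M\'emin~\cite{JJM}. The main new step is to hide the path of $\xi$ on a few short intervals. Given the rest of the path the inverse times have a density, so they can be treated as deterministic times. The density is obtained by moving one jump time or one Gaussian coordinate. This is the stratification method of~\cite{DLS}, applied to related questions in~\cite{NS,BLM}. That a density makes fractional parts asymptotically uniform goes back to~\cite{K}.

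Notation and background are collected in \S\ref{sec:prereq}. The approximation results are in \S\ref{sec:results}, and the two propositions behind them are proved in \S\ref{sec:joint} and \S\ref{sec:random}. Small starting points and conditioned stable processes are the subject of \S\ref{sec:application}, and \S\ref{sec:comments} contains two examples and a comment on absorption.

\section{Definitions and prerequisites}\label{sec:prereq}
\subsection{Fundamentals}
Let $\xi$ be a L\'evy process on $(\Omega,\ff,(\ff_t),\p)$ with Gaussian variance $\sigma^2$ and L\'evy measure $\Pi$. Thus $\xi$ is piecewise linear when $\sigma=0$ and $\Pi(\R)<\infty$. We put $Y=e^{\alpha\xi}$. A \emph{two-sided copy} of $\xi$ is a c\`adl\`ag process on $\R$, vanishing at $0$, with stationary independent increments distributed as those of $\xi$. Its value at $s$ has the law of $\mathrm{sign}(s)\xi_{|s|}$. Integer and fractional parts, $[\cdot]$ and $\{\cdot\}$, act on vectors coordinatewise, and $n$ is a positive integer.

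Auxiliary variables live on a product extension of $\Omega$, for which we keep the symbols $\p$ and $\e$. Let $A\in\ff$. We write $Z_n\stably Z$ on $A$ if $\e[Hg(Z_n)]\to\e[Hg(Z)]$ for all bounded continuous $g$ and all integrable $\ff$-measurable $H$ vanishing off $A$. We write $Z_n\simeq Z_n'$ on $A$ if
\[
\e\big[H(g_n(Z_n)-g_n(Z_n'))\big]\to0
\]
for all such $H$ and \emph{all sequences of measurable functions} with $|g_n|\le1$. The choice $H=\one_A$ shows that the total variation distance $\tv$ between the conditional laws given $A$ then tends to $0$. The relation $\simeq$ is preserved by measurable maps, which may depend on $n$.

\subsection{Approximation}
As in \cite{IT}, let
\[
I^\n_s=\int_0^sY_{[nu]/n}\dd u,\qquad \tau_n(r)=\inf\{s>0:I^\n_s\ge r\},\qquad X^\n_t=x\exp\big(\xi_{[n\tau_n(tx^{-\alpha})]/n}\big),
\]
with $X_t^\n=0$ if the last time index is not smaller than $\zeta$. We fix $0<t_1<\dots<t_d$ and write
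\[
r_i=t_ix^{-\alpha},\qquad\tau_i=\tau(r_i),\qquad\bt=(\tau_1,\dots,\tau_d),\qquad \err^n_i=\xi_{\tau_i}-\xi_{[n\tau_n(r_i)]/n}.
\]
We work on the event $\{\tau_d<\infty\}$, which contains $\{X_{t_d}>0\}$. Quantities involving an infinite time are set to $0$.

Since $I^\n\to I$ pointwise, we have $\tau_n(r_i)\to\tau_i$ a.s. The stopping times $\tau(r)$ increase strictly to $\tau_i$ as $r\uparrow r_i$, so $\xi$ is a.s.\ continuous at $\tau_i$ by quasi-left-continuity. Hence $\err^n_i\to0$ a.s., and on $\{X_{t_d}>0\}$ we have for all large $n$
\begin{equation}\label{eq:rel}
\err^n_i=\log\frac{X_{t_i}}{X^\n_{t_i}},\qquad \frac{X_{t_i}-X^\n_{t_i}}{X_{t_i}}=\err^n_i(1+o(1)).
\end{equation}

\subsection{Integrated process error}
Put $\chi_n(u)=\lceil nu\rceil-nu\in[0,1)$. Integration by parts on each grid cell gives
\begin{equation}\label{eq:Dn}
\Delta^\n_t:=n\big(I_{[nt]/n}-I^\n_{[nt]/n}\big)=\int_0^{[nt]/n}\chi_n(u)\,\dd Y_u .
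\end{equation}
Let $(T_m)$ enumerate the jump times of $\xi$. Take a standard Brownian motion $W$ and standard uniforms $\kappa_m$, all independent and independent of $\ff$, and define
\begin{equation}\label{eq:D}
\Delta_t=\frac{Y_t-1}2+\frac{\alpha\sigma}{\sqrt{12}}\int_0^tY_s\dd W_s+\sum_{T_m\le t}(Y_{T_m}-Y_{T_m-})\Big(\kappa_m-\frac12\Big).
\end{equation}
(The factor $\sigma$ is misprinted as $\sigma^2$ in \cite{IT}.) The process $\Delta$ is c\`adl\`ag and jumps only when $\xi$ does.

\begin{theorem}[\cite{JJM}; see also {\cite[Thm.~6.1.2]{JP}}]\label{thm:jjm}
For every L\'evy process $\xi$ we have $\Delta^\n\stably\Delta$ in the Skorokhod $J_1$ topology.
\end{theorem}

\subsection{Regularity of the L\'evy process}
The scaling assumption of \cite{IT}, characterized in terms of the L\'evy triplet in \cite{I}, is
\begin{equation}\tag{A1}\label{A1}
a_n\xi_{1/n}\convd\widehat\xi_1\quad\text{for some $a_n>0$ and some $\widehat\xi_1$ which is not a.s.\ zero.}
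\end{equation}
It implies that $a_n\xi_{s/n}\convd\widehat\xi_s$ for all $s\ge0$, where $\widehat\xi$ is the L\'evy process determined by $\widehat\xi_1$. The density assumption (A2) of \cite{IT} asks that $(\tau(r),\xi_{\tau(r)})$ be absolutely continuous for all small $r>0$. We never use it.

\section{Approximation results}\label{sec:results}
\subsection{Time variable and the inverse}
Let $L^n_i=n(\tau_i-\tau_n(r_i))$. The next lemma is essentially \cite[Prop.~2]{IT}. We recall the argument because we need the intermediate expression.

\begin{lemma}\label{lem:L}
On $\{\tau_d<\infty\}$, jointly in $i\le d$,
\[
L_i^n=-\Delta^\n_{\tau_i}/Y_{\tau_i}+o_\p(1)\stably L_i:=-\Delta_{\tau_i}/Y_{\tau_i}.
\]
\end{lemma}
\begin{proof}
Continuity of $Y$ at $\tau_i$ gives
\[
n(r_i-I^\n_{\tau_i})=n\int_{\tau_i}^{\tau_n(r_i)}Y_{[nu]/n}\dd u=-L^n_iY_{\tau_i}(1+o(1)).
\]
For the same reason the left side, which is $n(I_{\tau_i}-I^\n_{\tau_i})$, equals $\Delta^\n_{\tau_i}+o(1)$. Now use Theorem~\ref{thm:jjm} and the continuity of $\Delta$ at $\tau_i$.
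\end{proof}

The times appearing in \eqref{eq:main} are
\[
S_i=L_i+U_i,
\]
where the $U_i$ are standard uniforms, independent of each other and of $(\ff,\Delta)$. By \eqref{eq:D},
\begin{equation}\label{eq:sym}
\text{given $\ff$, the variable $S_i$ has a density and is symmetric about $1/(2Y_{\tau_i})>0$.}
\end{equation}
The discrete counterpart of $S$ is the vector with coordinates $S^n_i=n\tau_i-[n\tau_n(r_i)]$. It satisfies
\begin{equation}\label{eq:round}
S^n=V^n-[V^n-L^n],\qquad V^n:=\{n\bt\}.
\end{equation}
If $V$ is uniform on $[0,1)^d$ and independent of $(\ff,\Delta)$, then so is $\{V-L\}$. We may therefore take $U=\{V-L\}$, which gives $S=V-[V-L]$.

\subsection{Discretization error in total variation}
Let $\xi^1,\dots,\xi^d$ be two-sided copies of $\xi$, independent of each other and of everything else.

\begin{theorem}\label{thm:tv}
If $\xi$ is not piecewise linear, then for all $x>0$ and $0<t_1<\dots<t_d$,
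\[
\Big(\log\frac{X_{t_i}}{X^\n_{t_i}}\Big)_{i\le d}\simeq\big(\xi^i_{S_i/n}\big)_{i\le d}\qquad\text{on }\{X_{t_d}>0\}.
\]
\end{theorem}

The proof rests on a description of the path near the times $\tau_i$. Put $h_n=n^{-1/2}$ and $\xi_u=0$ for $u<0$. For $s\in(0,\infty)^d$ define the path-valued variables
\[
\Xi^n(s)=\big((\xi_{s_i+u}-\xi_{s_i})_{|u|\le h_n}\big)_{i\le d},\qquad \overline\Xi{}^n=\big((\xi^i_u)_{|u|\le h_n}\big)_{i\le d}.
\]

\begin{proposition}\label{prop:joint}
Suppose that $\xi$ is not piecewise linear. Let $H$ be integrable, $\ff$-measurable and zero off $\{\tau_d<\infty\}$. Let $\varphi$ be bounded and Lipschitz, and let $g_n$ be measurable with $|g_n|\le1$. Then
\[
\e\big[H\varphi(L^n)g_n(V^n,\Xi^n(\bt))\big]-\e[H\varphi(L)]\;\e g_n(V,\overline\Xi{}^n)\to0 .
\]
\end{proposition}
This is proved in \S\ref{sec:joint}.

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
A bounded function of $V^n$ can be absorbed in $g_n$. Hence Proposition~\ref{prop:joint} gives
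\begin{equation}\label{eq:Phi}
\e\big[H\Phi(V^n,L^n)g_n(V^n,\Xi^n(\bt))\big]-\e\big[H\Phi(V,L)g_n(V,\overline\Xi{}^n)\big]\to0
\end{equation}
whenever $\Phi(v,\ell)$ is a finite sum of products of bounded Lipschitz functions of $v$ and of $\ell$. With $g_n=1$ this shows that $(V^n,L^n)\stably(V,L)$ on $\{\tau_d<\infty\}$.

Now let $\Phi$ be bounded, measurable and a.s.\ continuous at $(V,L)$. Choose a finite sum $\Phi'$ as above such that $\e[|H|\,|\Phi-\Phi'|(V,L)]$ is small. This expectation is the limit of $\e[|H|\,|\Phi-\Phi'|(V^n,L^n)]$, so \eqref{eq:Phi} extends to $\Phi$.

Since $V$ is uniform and independent of $L$, we may take $\Phi=\one\{[v-\ell]=k\}$ for $k\in\mathbb Z^d$, together with the test functions $g_n(v-k,\cdot)$. Sum over $k$, using tightness of $L^n$ to discard large $k$. By \eqref{eq:round} we obtain
\[
(S^n,\Xi^n(\bt))\simeq(S,\overline\Xi{}^n)\qquad\text{on }\{\tau_d<\infty\}.
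\]
We have $\err^n_i=-(\xi_{\tau_i-S^n_i/n}-\xi_{\tau_i})$, and $|S_i^n|/n\le h_n$ with probability tending to one. Evaluating the paths therefore gives $\err^n\simeq(-\xi^i_{-S_i/n})_{i\le d}$. Given $\ff$ and $S$, the last vector has the law of $(\xi^i_{S_i/n})_{i\le d}$. Conclude by \eqref{eq:rel}.
\end{proof}

\subsection{Scaling limits}
\begin{theorem}\label{thm:scaling}
Suppose that $\xi$ is not piecewise linear, and let $a_n>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] \eqref{A1} holds with this sequence $a_n$.
\item[(ii)] There is a non-zero L\'evy process $\widehat\xi$ such that \eqref{eq:main} holds on $\{X_{t_d}>0\}$ for all $x>0$ and $0<t_1<\dots<t_d$. Here the $\widehat\xi^{\,i}$ are independent two-sided copies of $\widehat\xi$, independent of everything else.
\item[(iii)] For some $x,t>0$ with $\p(X_t>0)>0$, the law of $a_n(X_t-X_t^\n)/X_t$ given $X_t>0$ converges weakly to a law other than $\delta_0$.
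\end{enumerate}
In this case the processes $\widehat\xi$ in \textup{(i)} and \textup{(ii)} have the same law.
\end{theorem}
\begin{proof}
Assume (i). Given $\ff$ and $S$, the vector $(a_n\xi^i_{S_i/n})_i$ converges in law to $(\widehat\xi^{\,i}_{S_i})_i$. So (ii) follows from Theorem~\ref{thm:tv} and \eqref{eq:rel}. Statement (ii) with $d=1$ and $t_1$ small implies (iii), because $S_1\ne0$ a.s.

Assume (iii) and condition on $X_t>0$. By Theorem~\ref{thm:tv} and \eqref{eq:rel}, $a_n\xi^1_{S_1/n}$ has a non-zero weak limit. By \eqref{eq:sym}, $S_1$ has a density. Its law is not symmetric, since $\arctan(c+y)+\arctan(c-y)>0$ for $c>0$ and hence $\e[\arctan S_1\,|\,\ff]>0$. Proposition~\ref{prop:random} below now gives (i).
\end{proof}

\subsection{Piecewise linear processes}
Let $\xi_t=bt+\sum_{T_m\le t}J_m$, with $T_1<T_2<\cdots$ and $J_m\ne0$. If $b=0$, then $\err^n=0$ for all large $n$, so there is no non-zero limit. If $b\neq0$, then \eqref{A1} holds with $a_n=n$ and $\widehat\xi_t=bt$. Let $k_i$ be the number of jumps of $\xi$ in $(0,\tau_i]$.

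\begin{theorem}\label{thm:linear}
Let $\xi$ be piecewise linear with $b\neq0$. Then \eqref{eq:main} holds with $a_n=n$ and $\widehat\xi_t=bt$ on the event where $X_{t_d}>0$ and, for every $i$,
\[
k_i\ge1,\qquad\text{and}\qquad k_i\ge2\ \text{ if }\ t_i=-x^\alpha/(\alpha b).
\]
Neither restriction on $k_i$ can be omitted in general. For small $t_1$, \eqref{eq:main} fails on $\{X_{t_1}>0\}$ for every sequence $a_n$ and every non-zero $\widehat\xi$.
\end{theorem}
\begin{proof}
For large $n$ we have $n\err^n=bS^n$. As $\chi_n\to1/2$ weakly in $L^2_{\rm loc}$, \eqref{eq:Dn} gives
\[
\Delta^\n_{\tau_i}=\frac{Y_{\tau_i}-1}{2}+\sum_{m\le k_i}(Y_{T_m}-Y_{T_m-})\Big(\chi_n(T_m)-\frac12\Big)+o(1).
\]
Let $A$ be the event that $\tau_d<\infty$ and $(k_i)$ takes a given admissible value. By Lemma~\ref{lem:L} and \eqref{eq:round}, it suffices to show that on $A$ the vector $((nT_m)_{m\le k_d},n\bt)$ converges stably, modulo $1$, to a uniform vector independent of $\ff$. By the Riemann--Lebesgue lemma this holds if every non-trivial integer combination $\sum p_mT_m+\sum p_i'\tau_i$ has an absolutely continuous law on $A$.

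Condition on the jump sizes. Put $c_0=1$, $c_m=e^{\alpha(J_1+\dots+J_m)}$ and $y_m=e^{\alpha bT_m}$, and note that $y=(y_m)_{m\le k_d}$ has a density. The equation $I_{\tau_i}=r_i$ reads
\begin{equation}\label{eq:P}
c_{k_i}e^{\alpha b\tau_i}=P_i(y):=1+\alpha br_i+\sum_{m\le k_i}(c_m-c_{m-1})y_m .
\end{equation}
So the combination equals a constant plus $(\alpha b)^{-1}\log Q(y)$, where $Q=\prod y_m^{p_m}\prod P_i^{p_i'}$.

All coefficients $c_m-c_{m-1}$ are non-zero. Hence $P_i$ is non-constant when $k_i\ge1$, and it is proportional to some $y_m$ only when $k_i=1$ and $1+\alpha br_i=0$, which is excluded. For $i\ne j$, the polynomials $P_i$ and $P_j$ either involve different variables or differ by a non-zero constant, so they are not proportional. By unique factorization the rational function $Q$ is non-constant. Its gradient thus vanishes only on a null set, and absolute continuity follows.

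For the negative statements take $d=1$. If $1+\alpha br_1>0$, as is the case for small $t_1$, then with positive probability there is no jump and no killing before $\tau_1+1$. On that event the error is deterministic for large $n$, whereas $\widehat\xi^{\,1}_{S_1}$ is not constant. So \eqref{eq:main} fails.

Finally, let $1+\alpha br_1=0$ and let $\Pi$ have an atom at $j>0$. Put $\vartheta=(\alpha b)^{-1}\log(1-e^{-\alpha j})>0$. On $\{J_1=j,\,T_2>T_1+\vartheta\}$, equation \eqref{eq:P} gives $\tau_1=T_1+\vartheta$ and $Y_{\tau_1}=Y_{T_1}-Y_{T_1-}$. With $c=1/(2Y_{\tau_1})$, which has no atoms on this event, we get $L_1^n=c-\chi_n(T_1)+o(1)$ and
\[
n\tau_1-L_1^n=\lceil nT_1\rceil+n\vartheta-c+o(1).
\]
Along a subsequence with $\{n\vartheta\}\to v$, it follows that $S_1^n\stably c-\kappa_1+\{v-c\}$. Given $\ff$ this limit is uniform, whereas $S_1=c-\kappa_1+U_1$ has a triangular law.
\end{proof}

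\section{Proof of the joint convergence}\label{sec:joint}
In this section $\xi$ is not piecewise linear.

\subsection{A conditional density for the inverse}
\begin{lemma}\label{lem:ac}
For every $\epsilon>0$, the variable $I_\epsilon$ has a conditional density given $\xi_\epsilon$.
\end{lemma}
\begin{proof}
By the Radon--Nikodym theorem it is enough to show that $\p((\xi_\epsilon,I_\epsilon)\in N)=0$ for each Borel set $N$ whose sections $\{z:(y,z)\in N\}$ are all Lebesgue null.

Let $\sigma>0$. The first step of L\'evy's construction of Brownian motion gives $\xi_s=\xi^*_s+G\min(s,\epsilon-s)$ on $[0,\epsilon]$, where $G$ is a non-degenerate normal variable independent of $\xi^*$. Given $\xi^*$, the value $\xi_\epsilon$ is fixed, and $I_\epsilon$ is a smooth function of $G$ with positive derivative. This proves the claim.

Let $\Pi(\R)=\infty$. Condition on the number of jumps in $(0,\epsilon]$ with absolute size above $\delta$. It is positive with probability tending to one as $\delta\downarrow0$. The times of these jumps may be taken i.i.d.\ uniform, independent of their sizes and of the rest of the process. Condition on everything except one such time $T$, belonging to a jump of size $J$, and let $\xi^*$ be the path without that jump. Then $\xi_\epsilon$ is fixed and
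\[
I_\epsilon=\int_0^Te^{\alpha\xi_s^*}\dd s+e^{\alpha J}\int_T^\epsilon e^{\alpha\xi_s^*}\dd s .
\]
As $J\ne0$, this is a strictly monotone function of $T$ with a Lipschitz inverse. So the preimage of a null set is null, and the claim follows on letting $\delta\downarrow0$.
\end{proof}

Fix $0=u_1<\dots<u_{d+1}$ and $0<\epsilon<\min_i(u_{i+1}-u_i)/3$, and put
\[
B=\bigcup_{j\le d}(u_j,u_j+\epsilon),\qquad \G_\epsilon=\sigma(\xi_s:s\notin B),\qquad O=\prod_{i\le d}(u_i+2\epsilon,\,u_{i+1}-\epsilon).
\]
The $\sigma$-fields $\G_\epsilon$ increase to $\sigma(\xi)$ as $\epsilon\downarrow0$.

\begin{lemma}\label{lem:q}
There is a $\G_\epsilon\otimes\mathcal B(O)$-measurable $q\ge0$ such that
\[
\e[Z(\bt);\bt\in O]=\int_O\e[Z(s)q(s)]\dd s
\]
for every bounded $\G_\epsilon\otimes\mathcal B(O)$-measurable $Z$.
\end{lemma}
\begin{proof}
Given $\G_\epsilon$, the pieces of $\xi$ on the $d$ intervals of $B$ are independent bridges. By Lemma~\ref{lem:ac}, the integrals $A_j=\int_{u_j}^{u_j+\epsilon}Y_u\dd u$ have a joint conditional density. Hence the vector $(A_1+\dots+A_i)_{i\le d}$ has a conditional density too, say $\rho$.

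The function $\Lambda(t)=\int_{[0,t]\setminus B}Y_u\dd u$ is $\G_\epsilon$-measurable. For $s\in O$ we have $\bt=s$ if and only if $A_1+\dots+A_i=r_i-\Lambda(s_i)$ for all $i$. On each factor of $O$ the function $\Lambda$ is bi-Lipschitz, with derivative $Y$ almost everywhere. A change of variables gives the claim with
\begin{equation}\label{eq:q}
q(s)=\rho\big((r_i-\Lambda(s_i))_{i\le d}\big)\prod_{i\le d}Y_{s_i}.\qedhere
\end{equation}
\end{proof}

\subsection{Independence at fixed times}
\begin{lemma}\label{lem:fixed}
Let $0<s_1<\dots<s_d$. Let the vector $Z^n$ consist of the values of $\Delta^\n$ and $\xi$ at finitely many fixed times. If $Q$ is integrable and $\sigma(\xi)$-measurable, $\varphi$ is bounded and continuous, and the $g_n$ are measurable with $|g_n|\le1$, then
\[
\e\big[Q\varphi(Z^n)g_n(\Xi^n(s))\big]-\e[Q\varphi(Z^n)]\;\e g_n(\overline\Xi{}^n)\to0 .
\]
\end{lemma}
\begin{proof}
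Take $n$ so large that the intervals $(s_i-h_n,s_i+h_n]$ are disjoint and lie in $(0,\infty)$, and let $C_n$ be their union. Let $\eta^n$ be the process which is constant on these intervals and has the increments of $\xi$ elsewhere. It is independent of $\Xi^n(s)$, and $\Xi^n(s)$ has the law of $\overline\Xi{}^n$. So it suffices to approximate $Q\varphi(Z^n)$ in $L^1$ by functionals of $\eta^n$.

Since $\xi$ is a.s.\ continuous at each $s_i$, we have $\eta^n_t\to\xi_t$ a.s. The $\sigma$-fields $\sigma(\eta^n)$ increase, so $\e[Q\,|\,\eta^n]\to Q$ in $L^1$. Next, $e^{\alpha\eta^n}=1+\int K^n\dd Y$ with the predictable integrand
\[
K^n_u=\one\{u\notin C_n\}\exp\Big(-\alpha\sum_{i:\,s_i+h_n<u}(\xi_{s_i+h_n}-\xi_{s_i-h_n})\Big).
\]
Almost surely $K^n_u\to1$ for all $u\notin\{s_1,\dots,s_d\}$, and this finite set does not contribute to integrals against $Y$. Moreover $K^n_u\le\exp(2d\alpha\sup_{v<u}|\xi_v|)$, which is predictable and locally bounded. By dominated convergence for stochastic integrals \cite[Thm.~I.4.31]{JS}, $\int\chi_n(1-K^n)\dd Y\to0$ in probability, uniformly on compacts.

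In view of \eqref{eq:Dn}, replacing $\xi$ by $\eta^n$ changes $Z^n$ by $o_\p(1)$. As $Z^n$ is tight, it changes $\varphi(Z^n)$ by $o_\p(1)$ as well.
\end{proof}

\subsection{Integration over the inverse times}
\begin{proof}[Proof of Proposition~\ref{prop:joint}]
By Lemma~\ref{lem:L} we may subtract a constant from $g_n$ and rescale, so assume that $\e g_n(V,\overline\Xi{}^n)=0$. We must show that
\[
J_n:=\e\big[H\varphi(L^n)g_n(V^n,\Xi^n(\bt))\big]\to0.
\]
We may replace $H$ by $\e[H\,|\,\xi]$. The assertion is linear in $H$ and is preserved under $L^1$ limits. Countably many events $\{u_i<\tau_i<u_{i+1}\text{ for all }i\}$ cover $\{\tau_d<\infty\}$. Hence we may assume that $H$ vanishes off one of them, and that $|H|,|\varphi|\le1$.

Put $H_\epsilon=\e[H\,|\,\G_\epsilon]$, and for $s\in O$ let
\[
\ell^n_i(s)=-\frac1{Y_{s_i}}\Big(\Delta^\n_{s_i}-\sum_{j\le i}\big(\Delta^\n_{u_j+2\epsilon}-\Delta^\n_{u_j}\big)\Big).
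\]
Once $h_n<\epsilon$, neither $\ell^n(s)$ nor $\Xi^n(s)$ involves the values of $\xi$ on $B$. Both are then $\G_\epsilon\otimes\mathcal B(O)$-measurable. Define
\[
J_n^\epsilon=\e\big[H_\epsilon\,\varphi(\ell^n(\bt))\,g_n(V^n,\Xi^n(\bt));\bt\in O\big].
\]
By Lemma~\ref{lem:L} and Theorem~\ref{thm:jjm}, $\limsup_n|J_n-J_n^\epsilon|$ is at most
\[
\e|H-H_\epsilon|+\p(H\ne0,\bt\notin O)+C\,\e\Big[1\wedge\sum_{i,j\le d}\frac{|\Delta_{u_j+2\epsilon}-\Delta_{u_j}|}{Y_{\tau_i}};\tau_d<\infty\Big],
\]
where $C$ depends only on $\varphi$. All three terms vanish as $\epsilon\downarrow0$. It remains to show that $J_n^\epsilon\to0$ for fixed $\epsilon$.

Lemma~\ref{lem:q} gives
\[
J^\epsilon_n=\int_O\e\big[H_\epsilon q(s)\varphi(\ell^n(s))g_n(\{ns\},\Xi^n(s))\big]\dd s .
\]
The integrand is dominated by $\e q(s)$, whose integral is at most $1$. For almost every $s$, Theorem~\ref{thm:jjm} shows that $m(s)=\lim_n\e[H_\epsilon q(s)\varphi(\ell^n(s))]$ exists. Put $m=0$ off $O$ and $\bar g_n(v)=\e g_n(v,\overline\Xi{}^n)$. Lemma~\ref{lem:fixed} and dominated convergence yield
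\[
J_n^\epsilon=\int_{\R^d} m(s)\bar g_n(\{ns\})\dd s+o(1).
\]
The function $\bar g_n$ integrates to zero over $[0,1)^d$. So the last integral vanishes if $m$ is replaced by its averages over the grid cubes of side $1/n$. These averages converge to $m$ in $L^1(\R^d)$ and $|\bar g_n|\le1$, which finishes the proof.
\end{proof}

\section{L\'evy processes at an independent random time}\label{sec:random}
Random times converging to a constant are removed from a weak limit in \cite[Prop.~12]{IT}. We need to remove a time which is independent of the process, but is non-degenerate, takes both signs and may have no moments.

\begin{proposition}\label{prop:random}
Let $\xi$ be a two-sided L\'evy process, and let $S$ be an independent real variable whose law has a density and is not symmetric. If $a_n>0$ and $a_n\xi_{S/n}\convd Z$, where $Z$ is not a.s.\ zero, then \eqref{A1} holds with the same $a_n$.
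\end{proposition}
\begin{proof}
Write $\e e^{\ii\theta\xi_1}=e^{-\psi(\theta)}$ and $\psi_n(\theta)=\psi(a_n\theta)/n$. Let $\phi$ be the characteristic function of $Z$, and put
\[
F(u+\ii v)=\e e^{-u|S|-\ii vS},\qquad u\ge0,\ v\in\R.
\]
The assumption says that $F\circ\psi_n\to\phi$, necessarily locally uniformly. The function $F$ is continuous, and it is real-analytic for $u>0$. Since $S$ has a density, $|F(z)|<1$ for $z\ne0$, and $F(z)\to0$ as $|z|\to\infty$ by the Riemann--Lebesgue lemma.

We use convergence of types in the following form. If $c_k>0$ and both $Z_k$ and $c_kZ_k$ converge weakly to non-zero limits, then $c_k$ converges in $(0,\infty)$.

\emph{Step 1: compactness.} The above properties show that $F(z)\to1$ forces $z\to0$. So the $\psi_n$ are equicontinuous at $0$, and the variables $a_n\xi_{1/n}$ are tight. Thus $(\psi_n)$ is relatively compact for locally uniform convergence, and its set $\K$ of limit points consists of L\'evy exponents. Every $\Psi\in\K$ satisfies $F\circ\Psi=\phi$, and hence $\Psi\not\equiv0$. We must show that $\K$ is a singleton.

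By relative compactness, $a_n\xi_{S/(n+1)}\convd Z$ as well. Therefore $a_{n+1}/a_n\to1$, and so $\psi_{n+1}(\theta)-\psi_n(\theta)\to0$. It follows that the set $\K(\theta)=\{\Psi(\theta):\Psi\in\K\}$ of cluster points of $\psi_n(\theta)$ is connected.

\emph{Step 2: rays.} Let $\psi_{n_k}\to\Psi$, $\lambda>0$ and $m_k=[n_k/\lambda]$. The characteristic function of $a_{n_k}\xi_{S/m_k}$ converges to $F(\lambda\Psi)\not\equiv1$, while $a_{m_k}\xi_{S/m_k}\convd Z$. By convergence of types there is $\gamma(\lambda)\in(0,\infty)$ with
\[
F(\lambda\Psi(\theta))=\phi(\gamma(\lambda)\theta),\qquad\theta\in\R.
\]
The same fact shows that $\gamma$ is continuous. As $\lambda\downarrow0$ the left side tends to $1$, so $\gamma(\lambda)\to0$. As $\lambda\to\infty$ it tends to $0$ whenever $\Psi(\theta)\ne0$, and such $\theta$ exist arbitrarily close to $0$. Since $\phi$ is continuous at $0$, this forces $\gamma(\lambda)\to\infty$. Hence $\gamma$ is onto $(0,\infty)$. Consequently, for every $\Psi\in\K$ and $\theta>0$,
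\begin{equation}\label{eq:ray}
F\big(\{\lambda\Psi(\theta):\lambda>0\}\big)=\phi((0,\infty))=:\Gamma .
\end{equation}
In particular $\Psi(\theta)\neq0$.

\emph{Step 3: there is only one ray.} The set $\bigcup_{\theta>0}\K(\theta)$ is connected, because each $\K(\theta)$ is connected and meets the curve $\Psi((0,\infty))$ of a fixed $\Psi\in\K$. The arguments of its points thus form an interval in $[-\pi/2,\pi/2]$.

Suppose that this interval is not a single point. By \eqref{eq:ray}, $\Gamma$ is then the image under $F$ of an open sector in $\{u>0\}$, and also of a single ray in that sector. The second description shows that $\Gamma$ has zero area. By the inverse function theorem, the Jacobian of $F$ vanishes on the sector. By analyticity it vanishes on all of $\{u>0\}$. At a real point $u>0$ the Jacobian equals
\[
\e\big[|S|e^{-u|S|}\big]\;\e\big[Se^{-u|S|}\big].
\]
So $\e[Se^{-u|S|}]=0$ for all $u>0$. By uniqueness of Laplace transforms $S$ is symmetric, a contradiction. Hence all $\Psi(\theta)$ with $\Psi\in\K$ and $\theta>0$ have the same argument $\omega$.

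\emph{Step 4: uniqueness.} If $|\omega|<\pi/2$, then $\K(\theta)$ is a segment of the ray of argument $\omega$, and $F=\phi(\theta)$ on this segment. Along the ray $F$ is real-analytic and non-constant, so the segment is a point.

If $|\omega|=\pi/2$, then each $\Psi\in\K$ is purely imaginary, so $\Psi(\theta)=-\ii c\theta$. The sign of $c$ is determined by $\omega$, and $|c|$ is determined by $cS\overset d=Z$. In both cases $\K$ is a singleton.
\end{proof}

\section{Small starting points and conditioned stable processes}\label{sec:application}
\subsection{Uniform approximation}
In this subsection $\xi$ is not piecewise linear, $\zeta=\infty$ and $\limsup_{t\to\infty}\xi_t=\infty$ a.s. Let $R_a=\inf\{s:\xi_s>a\}$. We say that the overshoots are tight if the family $(\xi_{R_a}-a)_{a\ge0}$ is tight. This is equivalent to a finite mean of the ascending ladder height, which is the criterion for $X$ to have a non-degenerate limit as $x\downarrow0$, see~\cite{CKPR}.

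\begin{theorem}\label{thm:uniform}
If the overshoots are tight, then for all $x_0>0$ and $0<t_1<\dots<t_d$,
\[
\sup_{0<x\le x_0}\tv\Big(\big(\log(X_{t_i}/X_{t_i}^\n)\big)_{i\le d},\ \big(\xi^i_{S_i/n}\big)_{i\le d}\Big)\to0 .
\]
Moreover, the laws of $S$ for $0<x\le x_0$ form a tight family.
\end{theorem}

We will restart the scheme when $X$ first exceeds a small level. The first lemma allows for the error accumulated by then, and the second bounds that error. For $p=(r_1,\dots,r_d,w)$ with $0<r_1<\dots<r_d$ and $w\in\R$, put
\[
\err^n_i(p)=\xi_{\tau(r_i)}-\xi_{[n\tau_n(r_i+w/n)]/n},\qquad S_i(p)=U_i-\frac{w+\Delta_{\tau(r_i)}}{Y_{\tau(r_i)}} .
\]

\begin{lemma}\label{lem:perturb}
We have $\tv\big(\err^n(p),(\xi^i_{S_i(p)/n})_{i\le d}\big)\to0$, uniformly for $p$ in compact sets.
\end{lemma}
\begin{proof}
Let $p_n=(r^n,w_n)\to p=(r,w)$. The difference $S(p_n)-S(p)$ tends to $0$ a.s.\ and does not involve $U$, so $\tv(S(p_n),S(p))\to0$. It therefore suffices to prove Proposition~\ref{prop:joint} with $\bt^n=(\tau(r_i^n))_i$ in place of $\bt$ in $V^n$ and $\Xi^n$, and with
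\[
L^n_i=n\big(\tau(r^n_i)-\tau_n(r_i^n+w_n/n)\big),\qquad L_i=S_i(p)-U_i .
\]
The proof of Theorem~\ref{thm:tv} then applies as it stands.

The computation in Lemma~\ref{lem:L} now gives $L_i^n=-(w+\Delta^\n_{\tau(r^n_i)})/Y_{\tau(r^n_i)}+o_\p(1)\stably L_i$. Accordingly we add $w$ inside the bracket defining $\ell^n_i$. The bound on $\limsup_n|J_n-J_n^\epsilon|$ remains valid, since $\bt^n\to\bt$ and $O$ is open. Lemma~\ref{lem:q} applies to $\bt^n$, with the density $q_n$ obtained by putting $r^n$ in \eqref{eq:q}. Changing variables back,
\[
\int_O\e|q_n(s)-q(s)|\dd s\le\e\int_{\R^d}|\rho(r^n-y)-\rho(r-y)|\dd y\to0
\]
by continuity of translation in $L^1$. So $q_n$ can be replaced by $q$, and the rest of the proof is unchanged.
\end{proof}

\begin{lemma}\label{lem:early}
If the overshoots are tight, then so is the family
\[
e^{-\alpha a}\Big(I_{R_a+1}+\sup_{s<R_a+1}|\Delta^\n_s|+\sup_{s<R_a+1}|\Delta_s|\Big),\qquad a\ge0,\ n\ge1 .
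\]
\end{lemma}
\begin{proof}
Write $R=R_a$. For $k\ge1$, let $A$ be the sum of the jumps of $Y$ at the times when $\xi$ jumps by more than $k$. By It\^o's formula, $\dd Y=Y_-\dd\eta+\dd A$ for a L\'evy process $\eta$ with bounded jumps. Its mean $\mu=\e\eta_1$ increases to $\log\e Y_1$ as $k\to\infty$. This limit lies in $(0,\infty]$, since otherwise $Y$ would be a positive supermartingale and hence bounded a.s. Fix $k$ with $\mu>0$. Then
\[
Y=1+\mu I+M+A,\qquad \langle M\rangle_s=c\int_0^sY_u^2\dd u,
\]
for a local martingale $M$ and a constant $c$.

At $s=R\wedge t$ we have $Y_s-(A_s-A_{s-})\le e^{\alpha(a+k)}$. Taking expectations and letting $t\to\infty$, we find
\[
\mu\,\e I_R+\e A_{R-}\le e^{\alpha(a+k)}.
\]
In addition, $\langle M\rangle_R\le ce^{\alpha a}I_R$ and $A_R-A_{R-}\le Y_R$, while $e^{-\alpha a}Y_R$ is tight by assumption. With Doob's inequality this shows that $e^{-\alpha a}I_R$ and $e^{-\alpha a}\sup_{s\le R}|\int_0^s\chi_n\dd Y|$ are tight.

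On $[R,R+1]$ the process $Y$ is $Y_R$ times an independent copy of $Y$. Integrals over $[0,1]$ of predictable processes bounded by $1$ against a fixed semimartingale are bounded in probability, also after taking the running supremum. By \eqref{eq:Dn}, this settles the first two terms. The bound for $\Delta$ follows from Theorem~\ref{thm:jjm} and lower semicontinuity of the supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Lemma~\ref{lem:perturb} covers $x$ in compact subsets of $(0,\infty)$, where tightness of $S$ is clear. So consider $x=x_n\to0$. For $\delta>0$ and large $n$, put $a=\log(\delta/x)$. Let $T=\lceil nR_a\rceil/n$, which is a stopping time on the grid, and let $x'=xe^{\xi_T}$.

Fix $\epsilon>0$. By Lemma~\ref{lem:early} and tightness of $\xi_T-a$, there is a $K$, not depending on $\delta$ or $n$, such that with probability at least $1-\epsilon$
\begin{equation}\label{eq:good}
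\delta/K\le x'\le K\delta,\qquad x^\alpha\big(I_T+|\Delta^\n_T|+|\Delta_T|\big)\le K\delta^\alpha .
\end{equation}
Take $\delta$ so small that $K\delta^\alpha<t_1/2$. The process $\xi'=\xi_{T+\cdot}-\xi_T$ is a copy of $\xi$ independent of $\ff_T$, and we mark its functionals by a prime. Then
\[
I_{T+s}=I_T+Y_TI'_s,\qquad I^\n_{T+s}=I_T-\Delta^\n_T/n+Y_TI'^{\n}_s,\qquad \Delta_{T+s}=\Delta_T+Y_T\Delta'_s.
\]
Hence, on \eqref{eq:good} and for large $n$, $\err^n$ is the error of $\xi'$ with the $\ff_T$-measurable parameter
\[
p=\big(t_1-x^\alpha I_T,\ \dots,\ t_d-x^\alpha I_T,\ x^\alpha\Delta^\n_T\big)/(x')^\alpha .
\]
This parameter stays in a compact set depending only on $K$, $\delta$ and the $t_i$.

The same decomposition expresses $X_{t_i}$ and $S_i$ through quantities bounded by \eqref{eq:good} and the values of $Y'$ and $\Delta'$ at $\tau'(r)$, for $r$ in a compact set. As $\epsilon$ is arbitrary, $1/X_{t_i}$ and $S_i$ are tight along the sequence $x_n$.

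Now apply Lemma~\ref{lem:perturb} conditionally on $\ff_T$. The law of $\err^n$ is within $\epsilon+o(1)$, in total variation, of the law of $(\xi^i_{\widetilde S_i/n})_i$, where
\[
\widetilde S_i=S_i+x^\alpha(\Delta_T-\Delta_T^\n)/X_{t_i}^\alpha .
\]
The difference $\widetilde S-S$ does not involve the uniform vector $U$, so
\[
\tv(\widetilde S,S)\le\epsilon+\sum_{i\le d}\e\big[1\wedge K\delta^\alpha X_{t_i}^{-\alpha}\big].
\]
Let $n\to\infty$, then $\delta\downarrow0$ using tightness of $1/X_{t_i}$, and finally $\epsilon\downarrow0$.
\end{proof}

\subsection{Stable processes conditioned to stay positive}
Let $X$ be a non-monotone strictly $\alpha$-stable L\'evy process $X^0$ conditioned to stay positive. By \cite[Prop.~15]{IT}, \eqref{A1} holds with $a_n=n^{1/\alpha}$ and $\widehat\xi\overset d=X^0$. This limit is not linear, so $\xi$ is not piecewise linear. Theorem~\ref{thm:scaling} therefore establishes \eqref{eq:main} for the whole family, with nothing left to verify.

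These processes converge as $x\downarrow0$~\cite{C}, so the overshoots are tight and Theorem~\ref{thm:uniform} applies. In particular, the relative error is $O_\p(n^{-1/\alpha})$ however fast the starting point tends to $0$ with $n$. This supports the suggestion in \cite[\S6.1]{IT} that small starting points cause no difficulty.

\section{Examples and comments}\label{sec:comments}
\subsection{The density assumption may fail}
Let $\xi$ be the subordinator with unit drift and $\Pi=\sum_{k\ge1}\delta_{1/k!}$. Then \eqref{A1} holds with $a_n=n$ and $\widehat\xi_t=t$, so \eqref{eq:main} is true. By the Borel--Cantelli lemma, a.s.\ for all $t$ the value $\xi_t-t$ lies in
\[
N=\Big\{\sum_k m_k/k!:\ m_k\in\mathbb N_0,\ m_k\le\sqrt k\text{ for all large }k\Big\}.
\]
Fix an initial segment of $(m_k)$ after which the bound holds. For large $j$, the corresponding sums are covered by $\prod_{k\le j}(1+\sqrt k)\le2^j\sqrt{j!}$ intervals of length $2/j!$. So $N$ is Lebesgue null, and $(\tau(r),\xi_{\tau(r)})$ is singular for every $r>0$.

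\subsection{An error without a scaling limit}
Let $\xi$ be the standard gamma process. It satisfies $\p(\xi_{s/n}\le e^{-ny})\to e^{-sy}$ for $s,y>0$, so \eqref{A1} fails. Theorem~\ref{thm:tv} still applies and gives
\[
-\frac1n\log\big|X_{t_1}-X_{t_1}^\n\big|\stably\frac{\mathbf e}{|S_1|},
\]
where $\mathbf e$ is an independent standard exponential variable. The error is exponentially small, with a random exponent.

\subsection{After absorption}
If $\xi$ is not piecewise linear, then a.s.\ on $\{X_t=0\}$ we have $X^\n_t=0$ for all large $n$. So nothing is lost by restricting to positive values of $X$. To see this, put $r=tx^{-\alpha}$.

If $\tau(r)<\infty$, then $\tau(r)\ne\zeta$ a.s., and the claim follows from $\tau_n(r)\to\tau(r)$. If $\tau(r)=\infty$, then $I_\infty\le r$, and so $\xi_s/s$ has a negative, possibly infinite, limit \cite[Thm.~1]{BY}. Dominated convergence gives $I^\n_\infty\to I_\infty$. Write $I_\infty=I_1+Y_1I'_\infty$ with $I'_\infty$ independent of $\ff_1$. Lemma~\ref{lem:ac} shows that $\p(I_\infty=r)=0$. Hence $\tau_n(r)=\infty$ for all large $n$.

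\end{document}
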